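# Optimal Exponents for Global Closest-Point Registration

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasi branch and bound minimizes the ICP energy to accuracy $\epsilon$ with $O(\epsilon^{-D/2})$ evaluations, where $D$ is the dimension of the space of rigid motions. On nondegenerate inputs it converges linearly, with an uncontrolled constant. We determine the worst-case exponents behind both statements. For clouds of $n$ and $m$ points in any fixed dimension, we find an exact global minimizer in expected time $O((nm)^{D+\gamma})$ for every $\gamma>0$, with no assumption on the input. We also find an $\epsilon$-optimal motion in total time $\tilde O(n+m+\epsilon^{-D/2})$. Both algorithms allow outliers. Conversely, the energy can have $\Omega((nm)^D)$ local minima. Improving either exponent, by any method, would speed up exhaustive search for constraint satisfaction problems of every arity by a common factor in the exponent. In 3D the two bounds are $(nm)^6$ and $\epsilon^{-3}$.

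## 1 Introduction

Closest-point registration asks for the rigid motion that minimizes the mean squared distance from one point cloud to another. The iterative closest point (ICP) algorithm [5] minimizes this energy locally. Branch and bound (BnB) algorithms such as Go-ICP [22] minimize it globally by searching the space of motions, whose dimension is $D=3$ in the plane and $D=6$ in space.

Dym and Kovalsky [10] observed that the energy grows at most quadratically near a minimizer. Their quasi-BnB algorithm uses this to reduce the number of evaluations from $O(\epsilon^{-D})$ to $O(\epsilon^{-D/2})$. When there are finitely many minimizers, all nondegenerate, the number is $O(\log(1/\epsilon))$. Their analysis holds the clouds fixed, which leaves two questions. What does linear convergence cost as a function of the sizes of the clouds? And is $\epsilon^{-D/2}$ a feature of the algorithm or of the problem?

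We answer both. For the first question, the price is $(nm)^D$, up to an arbitrarily small change in the exponent. We replace cubes by the cells of a polynomial partition, chosen so that each cell inherits few candidate matches. The arrangement of all bisectors gives only $(nm^2)^D$, so for equal clouds in 3D the exponent drops from 18 to 12.

For the second question, we show that Gaussian smoothing at scale $\sqrt\epsilon$ changes the minimum by only $O(\epsilon)$. The smoothed energy can be evaluated on a whole net of motions at polylogarithmic cost per motion. Thus $\epsilon^{-D/2}$ bounds the total time after reading the input, rather than the number of passes over it.

Our lower bounds use two constructions. The resulting count of local minima is unconditional. The bounds against arbitrary algorithms are reductions, and so are conditional.

## 2 Related Work

For translations alone, the number of closest-point correspondences in $\mathbb R^d$ is $\Theta((nm)^d)$ [11]; see also [4]. Rotations curve the regions on which a correspondence is optimal, and counting them becomes a question about overlays of lower envelopes. The published near-tight overlay bounds that we know of treat a bounded number of envelopes in two or three variables [2, 19]. We need $n$ envelopes in $D$ variables, together with an algorithm. Our tools are Guth's equipartition argument [14], its use on a random sample as in [1], and Clarkson's conflict lists [8].

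Constant-factor approximations of the registration energy in time $n^{O(d)}$ are given in [17]. Searching translations by FFT for each rotation in a grid is classical [18], as is Gaussian gridding [9]. Our contribution here is that spacing about $\sqrt\epsilon$ certifies accuracy $\epsilon$ for the nonsmooth closest-point energy.

Conditional lower bounds for matching under translation appear in [7, 15]. Such bounds usually assume the strong exponential time hypothesis or a relative of it, or the hyperclique hypothesis [20]. Refutations of both named hypotheses have recently been announced [3, 13]. We therefore state our bounds as explicit reductions and discuss in Section 3.4 what remains assumed.

The bijective variant of registration is polynomial in the plane [6]. We do not treat it.

## 3 Method

### 3.1 Problem statement

Fix $d\ge2$ and put $D=d(d+1)/2$. The input consists of sets $P=\{p_1,\dots,p_n\}$ and $Q=\{q_1,\dots,q_m\}$ in $[-1,1]^d$ and an outlier threshold $\tau\in(0,\infty]$. Define
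$$\ell(x)=\min\Big\{\tau^2,\ \min_{q\in Q}|x-q|^2\Big\},\qquad F(R,t)=\frac1n\sum_{i=1}^n\ell(Rp_i+t).$$
Let $F^*$ be the minimum of $F$ over $\mathrm{SO}(d)\times\mathbb R^d$. A motion is *$\epsilon$-optimal* if its energy is at most $F^*+\epsilon$. The case $\tau=\infty$ is the *rigid-CP* problem of [10].

A *correspondence* assigns to each $p_i$ either a point of $Q$ or the label "outlier", which costs $\tau^2$. For a fixed correspondence, the best motion is the solution of a Procrustes problem. It is determined by $O(1)$ sums over the points and can be taken with $|t|\le2\sqrt d$. A correspondence is *realizable* if it is the unique best one at some motion.

Constants may depend on $d$ and $\gamma$, and $\tilde O$ hides logarithmic factors. We count real arithmetic operations. Evaluating an elementary function or solving a semialgebraic problem of bounded size costs $O(1)$.

### 3.2 Exact optimization

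The Cayley transform parameterizes a dense set of motions by $x\in\mathbb R^D$. Each $p_i$ gives a *list* of distinct continuous functions of $x$: the functions $|Rp_i+t-q|^2$ for $q\in Q$, and the constant $\tau^2$ if it is finite. Two functions in a list agree on the zero set of a nonzero polynomial of bounded degree, their *bisector*.

We use the partitions of [14]. Fix an integer $s$ and put $r=2^{s/D}$. A *partition* is a tuple $(H_1,\dots,H_s)$, where $H_j$ lies in the unit sphere of a fixed $(2^{j-1}+1)$-dimensional space of polynomials of degree $O(2^{j/D})$. The signs of the $H_j$ divide $\{\prod_jH_j\ne0\}$ into $2^s$ *sign classes*. We call the connected components of this set *cells*.

There is a constant $C_0\ge1$, independent of $r$, such that a partition has at most $M=\lceil C_0r^D\rceil$ cells and each bisector meets at most $C_0r^{D-1}$ of them [21, Theorem A.2]. The key observation is that the region where one function is smallest meets, on average, hardly more cells than a single bisector.

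**Lemma 1.** *Let $\rho=M2^M$. Draw $f_0,\dots,f_\rho$ independently and uniformly from a list, and put $U=\{x:f_0(x)<f_l(x)\text{ for all }l\ge1\}$. For every partition, $U$ meets at most $C_0r^{D-1}+1$ cells in expectation.*

*Proof.* Let $S_l$ be the set of cells in which $f_l$ is somewhere strictly smaller than all the other drawn functions. Suppose $S_l=S_{l'}\neq\emptyset$ with $l\ne l'$. Then $f_l-f_{l'}$ changes sign in each cell of $S_l$. Their bisector meets all these cells, so $|S_l|\le C_0r^{D-1}$.

At most $2^M$ indices have a set $S_l$ shared with no other index. Hence
$$\sum_l|S_l|\le(\rho+1)C_0r^{D-1}+M2^M.$$
Take expectations and use symmetry. ∎

Put $c=\lceil\rho r\rceil$. Give a list of length $a$ the *weight* $a\min(a-1,c)$, so that singletons have weight zero.

**Lemma 2.** *There is $C_1$, independent of $r$, with the following property. Given nonsingleton lists of total weight $\Phi$, one can compute in expected time $O_r(\Phi)$ a partition and, for each cell $\omega$, nonempty sublists of total weight at most $C_1\Phi/r$. These retain every function that is the unique minimum of its list at some point of $\omega$.*

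The algorithm applies Lemma 2 recursively. When a list becomes a singleton, it is removed and its match is added to the running Procrustes sums. When no list remains, the algorithm solves the Procrustes problem over *all* motions. It returns the best motion found.

**Theorem 1.** *For every $\gamma>0$ and a suitable constant $r$, this algorithm finds a global minimizer of $F$ in expected time $O((nm)^{D+\gamma})$. There are $O((nm)^{D+\gamma})$ realizable correspondences.*

The proofs of Lemma 2 and of all theorems are in the appendix.

### 3.3 Optimization to prescribed accuracy

The function $\ell(x)-|x|^2$ is a minimum of concave functions, hence concave. So for every random vector $\xi$ of mean zero,
$$\mathbb E\,\ell(x+\xi)\le\ell(x)+\mathbb E|\xi|^2.\tag{1}$$
Put $h=\sqrt\epsilon$, and let $g_j$ be the centered Gaussian density with covariance $jh^2I$. Define
$$G(R,t)=\frac1n\sum_i(g_3*\ell)(Rp_i+t).$$
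At a kink of $F$, this smoothing can change the value by order $h$. It changes the minimum much less.

**Lemma 3.** *The minimum of $G$ over any $O(h)$-net of the motions with $|t|\le2\sqrt d$ lies between $F^*$ and $F^*+O(\epsilon)$.*

*Proof.* All points are smoothed with the same kernel, so $G(R,t)=\mathbb E F(R,t+\xi)\ge F^*$, where $\xi\sim g_3$. By (1), $G\le F+3dh^2$.

As in [10, Lemma 1], the energy of an optimal correspondence bounds $F$ from above and has zero gradient at the optimal motion. Its Hessian is bounded in terms of $d$. Hence $F\le F^*+O(h^2)$ at the nearest net point. ∎

Let $\mathcal L=\lambda\mathbb Z^d$, where $\lambda=h/(C\sqrt{\log(1/\epsilon)})$ for a large constant $C$. The algorithm is as follows.

1. Compute $w_a=\frac{\lambda^d}n\sum_ig_1(a-p_i)$ and $u_a=(g_1*\ell)(a)$ for $a$ in a bounded part of $\mathcal L$.
2. For each $R$ in an $h$-net of $\mathrm{SO}(d)$, compute $v_b=\lambda^d\sum_aw_a\,g_1(b-Ra)$ for $b\in\mathcal L$. Then compute $\tilde G(R,t)=\sum_bv_bu_{b+t}$ by FFT, for all $t\in\mathcal L$ with $|t|\le2\sqrt d$.
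3. Take the minimizer $(R,t)$ of $\tilde G$. Evaluate $F(R,\cdot)$ at the points of $t+h\mathbb Z^d$ within distance $Ch$ of $t$, and return the best.

**Theorem 2.** *After rescaling $\epsilon$ by a constant, this deterministic algorithm returns an $\epsilon$-optimal motion in time $\tilde O(n+m+\epsilon^{-D/2})$.*

### 3.4 Complexity

In the lower bounds we take $\tau=\infty$. The first shows that the count in Theorem 1 is nearly tight.

**Theorem 3.** *There are arbitrarily large clouds with $m=\Theta(n)$ for which $F$ has $\Omega((nm)^D)$ local minimizers with distinct realizable correspondences.*

Let $\mathrm{CSP}(k,K)$ be the problem of deciding satisfiability for $K$ variables over an alphabet of size $\sigma$, with tabulated constraints on at most $k$ variables each. Here $k$ and $K$ are fixed and $\sigma$ grows. Exhaustive search takes time $O(\sigma^K)$.

**Theorem 4.** *Fix $d\ge2$ and $\gamma>0$. Suppose an algorithm finds an $\epsilon$-optimal motion for $L$-bit rational inputs in one of the following running times:*

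*(a) $(nm)^{D-\gamma}\,\mathrm{poly}(L,\log(1/\epsilon))$;*

*(b) $\big((n+m)^{(d+1)/2-\gamma}+\epsilon^{-D/2+\gamma}\big)\,\mathrm{poly}(L)$.*

*Then there is $\eta>0$ such that, for **every** $k$ and all sufficiently large $K$, $\mathrm{CSP}(k,K)$ can be solved in time $O(\sigma^{(1-\eta)K})$.*

The point is that $\eta$ does not depend on $k$. The recent algorithms [3, 13] beat exhaustive search for each fixed arity, but we know of none whose saving is uniform in the arity. If there is none, the exponents in Theorems 1 and 2 are optimal.

## 4 Results

The table compares the bounds, omitting logarithms and $\gamma$.

| | 2D | 3D |
|---|---|---|
| Cells in the arrangement of all bisectors | $n^3m^6$ | $n^6m^{12}$ |
| Exact optimization, Theorem 1 | $n^3m^3$ | $n^6m^6$ |
| Closest-point queries of quasi-BnB [10] | $n\epsilon^{-3/2}$ | $n\epsilon^{-3}$ |
| Total time, Theorem 2 | $n+m+\epsilon^{-3/2}$ | $n+m+\epsilon^{-3}$ |

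In the plane, the count $n^3m^3$ already follows from the linear size of Voronoi diagrams. In 3D these diagrams can have quadratic size, and Lemma 1 removes the resulting loss.

Part (a) of Theorem 4 covers every linearly converging method, however it is designed. Under the stated assumption, its running time on 3D clouds of comparable size must carry a factor $n^{12-o(1)}$. Part (b) says that the worst-case accuracy exponent of quasi-BnB belongs to the problem itself.

## 5 Future work and conclusions

We have shown that closest-point registration, with or without outliers, can be solved in time essentially $\min\{(nm)^D,\ n+m+\epsilon^{-D/2}\}$, and that each term is conditionally optimal.

The constants in Theorem 1 are far too large for practice. Theorem 2 uses standard operations, and could be run inside quasi-BnB on regions where pruning f ails; we have not tested this. Both algorithms rely on the points choosing their matches independently, so they do not settle the bijective problem in 3D.

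## Appendix A: Proofs

### A.1 Proof of Lemma 2

**Part 1: equipartition.** Let $U$ be a random subset of $\mathbb R^D$ taking finitely many values. Suppose that, for every partition, $U$ meets at most $N$ sign classes in expectation. We claim that some partition has each sign class met with probability at most $2^{-s}N$.

We follow [14] and use its Borsuk–Ulam theorem. This states that continuous real functions $\psi_v$ on the space of partitions, indexed by $v\in\mathbb Z_2^s\setminus\{0\}$, have a common zero if replacing $H_j$ by $-H_j$ always multiplies $\psi_v$ by $(-1)^{v_j}$.

For $\delta>0$ and $w\in\mathbb Z_2^s$, put
$$I_\delta(w)=\mathbb E\min\Big\{1,\ \delta^{-1}\sup_{x\in U,\ |x|\le1/\delta}\big(\min_j(-1)^{w_j}H_j(x)\big)_+\Big\},$$
where an empty supremum is zero. This is continuous in the partition, and $\sum_wI_\delta(w)\le N$.

Apply the theorem to $\psi_v=\sum_w(-1)^{v\cdot w}I_\delta(w)$. At the common zero, $I_\delta(w)$ is independent of $w$, hence at most $2^{-s}N$. Let $\delta\to0$ along a sequence for which these partitions converge. If $U$ meets class $w$ of the limit, the quantity inside the expectation tends to 1. This proves the claim.

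**Part 2: finding the partition.** Choose a list with probability proportional to its weight. If it is *short*, of length at most $c$, let $U$ be the bisector of a random ordered pair of distinct members. If it is *long*, let $U$ be as in Lemma 1. By that lemma and Part 1, some partition has each sign class met with probability at most $2C_0/r$.

Both $U$ and the partition are described by $O_r(1)$ real parameters. By quantifier elimination, "$U$ meets class $w$" is a semialgebraic relation between them. These events therefore have bounded VC dimension [16, Chapter 10]. With probability at least $9/10$, a sample of $O_r(1)$ copies of $U$ estimates all their probabilities within $1/r$.

Search, by quantifier elimination, for a partition in which each sign class meets at most a fraction $(2C_0+1)/r$ of the sample. If the sample is accurate, such a partition exists. Moreover, each of its cells is then met by $U$ with probability at most $(2C_0+2)/r$.

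**Part 3: the sublists.** Fix a cell $\omega$. From a short list, delete every function that is larger than some other member throughout $\omega$. The bisector of any two survivors meets $\omega$.

From a long list $A$, draw $\rho$ fresh samples. Keep them, along with every function that is smaller than all of them at some point of $\omega$. Both rules retain the required minima.

The weight of a short list is its number of ordered pairs. So its new weight is at most its old weight times $\Pr[U\cap\omega\ne\emptyset]$, conditioned on that list being chosen.

For a long list, the expected new length is at most $\rho+|A|\Pr[U\cap\omega\ne\emptyset]$, with the same conditioning. Its old weight is $c|A|$, its new weight is at most $c$ times its new length, and $\rho\le|A|/r$.

Summing over the lists, the expected new total weight is at most $(2C_0+3)\Phi/r$. Put $C_1=2(2C_0+3)$. By Markov's inequality, each attempt achieves weight at most $C_1\Phi/r$ with probability at least $1/2$.

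Make up to $\lceil\log_2(10M)\rceil$ attempts per cell. Restart if some cell fails or no partition was found. A round takes time $O_r(\Phi)$ and succeeds with probability at least $4/5$. ∎

### A.2 Proof of Theorem 1

The expected time satisfies
$$\mathcal T(\Phi)\le M\,\mathcal T(C_1\Phi/r)+O_r(\Phi),\qquad \mathcal T(0)=O(1).$$
Choose $r$ so that $M(C_1/r)^{D+\gamma}\le1/2$. Then $\mathcal T(\Phi)=O(\Phi^{D+\gamma})$, and the same bound holds for the number of leaves. Initially $\Phi=O(nm)$.

Let $x$ avoid all bisectors and the zero sets of all partitions used. Following the cells that contain $x$ leads to a leaf whose correspondence is the best one at $x$. The returned motion therefore has energy at most $F(x)$. Such motions $x$ are dense and $F$ is continuous, so the returned energy is $F^*$.

A realizable correspondence is the unique best one on an open set. It therefore occurs at a leaf. ∎

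### A.3 Proof of Theorem 2

We may assume $\epsilon$ is small. Replacing $\tau$ by $\min(\tau,5\sqrt d)$ changes neither $F^*$ nor the values of $F$ for $|t|\le3\sqrt d$. Thus $\ell$ is bounded and $O(1)$-Lipschitz. Truncate every Gaussian at radius $O(h\sqrt{\log(1/\epsilon)})$, at a total error of $O(\epsilon)$.

**Part 1: evaluating $\ell$.** For $d=2$, preprocess the Voronoi diagram of $Q$ for point location. For $d\ge3$, round $Q$ to $\epsilon\mathbb Z^d$ and compute the distance transform [12] on a bounded cube. This takes time $O(m+\epsilon^{-d})$, and $d\le D/2$. In either case we can then evaluate $\ell$ within $O(\epsilon)$ in logarithmic time.

**Part 2: computing $u$.** Put $h'=h^{3/2}$ and $g(x)=g_1(a-x)$. We claim that
$$S:=h'^d\sum_{z\in h'\mathbb Z^d}g(z)\ell(z)=u_a+O(\epsilon).$$
Let $\mathcal I$ denote multilinear interpolation on this grid, and let $\Theta$ be its tent kernel, normalized to have integral 1. By (1), both $\Theta*\ell$ and $\mathcal I\ell$ are at most $\ell+dh'^2$. Hence
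$$S\ge\int(\mathcal Ig)\,\ell-O(h'^2),\qquad u_a\ge h'^d\sum_z(\Theta*g)(z)\ell(z)-O(h'^2).$$

Both $|\mathcal Ig-g|$ and $|\Theta*g-g|$ are at most $O((h'/h)^2)\,g_4(a-\cdot)$. The integral of $\mathcal Ig-g$ and the normalized grid sum of $\Theta*g-g$ are $O(\epsilon)$, by Poisson summation. Subtract the constant $\ell(a)$ from $\ell$ and use the Lipschitz bound. Replacing either kernel by $g$ then costs $O((h'/h)^2h+\epsilon)=O(\epsilon)$. This proves the claim.

Computing all the $u_a$ in this way takes time $\tilde O(h^{-3d/2})$, and $3d/2\le D$.

**Part 3: computing $G$.** For $i,j\in\{1,2\}$, the product $g_i(x-a)g_j(a-y)$ equals $g_{i+j}(x-y)$ times a Gaussian density in $a$ with covariance at least $h^2I/2$. Poisson summation gives
$$\lambda^d\sum_{a\in\mathcal L}g_i(x-a)g_j(a-y)=\big(1+O(e^{-\pi^2h^2/\lambda^2})\big)g_{i+j}(x-y).$$
The relative error is $O(\epsilon)$.

Apply this to the sum over $a$, using the rotation invariance of $g_1$. We obtain $v_b=(1+O(\epsilon))\frac{\lambda^d}n\sum_ig_2(b-Rp_i)$. Applying it again to the sum over $b$ gives $\tilde G=G+O(\epsilon)$.

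The weights $w_a$ take time $\tilde O(n+h^{-d})$. Each of the $O(h^{d-D})$ rotations takes time $\tilde O(h^{-d})$.

**Part 4: the final step.** By Lemma 3, the selected motion satisfies $\mathbb EF(R,t+\xi)\le F^*+O(\epsilon)$. Since $F\ge F^*$, Markov's inequality gives $t'$ with $|t'-t|=O(h)$ and $F(R,t')\le F^*+O(\epsilon)$.

Fixing the best correspondence at $t'$ gives a vector $z$ such that
$$F(R,t'+y)\le F(R,t')+z\cdot y+|y|^2\quad\text{for all }y.$$
Taking $y=-z/2$ and using $F\ge F^*$ shows that $|z|=O(h)$. So the grid point nearest to $t'$ has energy $F^*+O(\epsilon)$. Step 3 examines this point, and takes time $\tilde O(n)$. ∎

### A.4 Proof of Theorem 4

We store the variables in the digits of the motion. Each constraint is checked by one linear function of the displacement of one point. We may assume that $\sigma$ is large.

**Part 1: digit tests.** Fix $\theta>0$. Choose $2k$ distinct primes larger than $2k/\theta$, and let $\Pi$ be their product. Put $\Delta=22D$ and $T=\Delta\sigma$.

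The $a$-th *digit* of a real number $x$ is $\lfloor x/T^a\rfloor\bmod T$. Digits are compared cyclically modulo $T$. The digit of a sum of $j$ numbers is the sum of their digits plus a carry in $[0,j-1]$.

Let $X$ be a real matrix with rows $1,\dots,d$ and columns $0,\dots,d$. It has $2D$ entries and will represent a multiple of $(t\mid R-I)$. Call the $D$ entries $X_{ij}$ with $j<i$ *free*.

Among the digit positions $0,\dots,H-1$, call those divisible by one of our primes *windows*. There are at most $\theta H+2k$ windows. Assign each variable its own *slot*: a free entry together with a non-window position in $[2\Pi,H-2\Pi)$. This is possible with
$$K=D(1-\theta)H-O(1),$$
where the constant depends on $d,k,\theta$ only.

A *guess* specifies all window digits of all entries of $X$. There are $T^{2D\theta H+O(1)}$ guesses.

A *test* consists of a base point $p$, a nonzero integer vector $u$, and a condition on at most $k$ digits, in positions at least 1, of
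$$Y(X)=T^\Pi\,u\cdot X\hat p,\qquad \hat p=(1,p).$$
A real number *passes* if its digits satisfy the condition. For each guess we form the following tests.

*Window tests.* With $u=e_i$ and $p=0$, require each window digit of $X_{i0}$ to equal its guess. With $u=e_i$ and $p=e_j$, require each window digit of $X_{i0}+X_{ij}$ to equal the sum of the two guesses, plus 0 or 1.

*Constraint tests.* Give each variable of a constraint its own two primes $\pi,\pi'$. Choose integers $r_1,\dots,r_d,s_0,\dots,s_d\in[1,\Pi]$ so that the following hold for each such variable, with slot $(i,j,a)$:

- Modulo $\pi$, all the $r$'s agree, and $s_{j'}\equiv s_j+a$ for $j'\ne j$.
- Modulo $\pi'$, all the $s$'s agree, and $r_{i'}\equiv r_i+a$ for $i'\ne i$.

The Chinese remainder theorem provides these integers. Only differences are constrained, so we may take $s_0=\Pi$. Put $u_i=T^{r_i}$ and $p_j=T^{s_j-\Pi}$, so that $Y=\sum_{i,j} T^{r_i+s_j}X_{ij}$.

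At position $a+r_i+s_j$ of $Y$, the entry $X_{ij}$ contributes its slot digit. Any other entry $X_{i'j'}$ contributes its digit in position $a+r_i-r_{i'}+s_j-s_{j'}$, which is a window. Subtract the guesses for these windows from the digit of $Y$, and call the result the *reading*. The test requires each reading to be within $2D$ of $\Delta v$ for a symbol $v\in\{0,\dots,\sigma-1\}$, and requires these symbols to satisfy the constraint.

The tests have two properties.

**(C)** *If the instance is satisfiable, the free entries can be given integer values in $[0,T^H)$ so that, whatever the other entries are, all tests of some guess pass.*

To see this, put $\Delta v$ in each slot, according to a satisfying assignment, and guess the true windows. Each reading then differs from $\Delta v$ only by a carry.

**(S)** *If, for some guess and some real $X$, every $Y(X)$ is within distance 2 of a passing number, then the instance is satisfiable.*

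Indeed, moving a number by at most 2 changes each tested digit by at most 1. The window tests then force each window digit to be within 3 of its guess. So a slot digit is within $(2D+1)+3(2D-1)+(2D-1)<10D$ of the value $\Delta v$ used by any test that reads it. Since $\Delta>20D$, all tests use the same symbol for that slot.

Finally, fix $d+1$ affinely independent integer *anchors*. Choose them so that the pairwise distances among the anchors and the origin differ from each other, and from zero, by more than $10\sqrt d$. Add at each anchor a test with $u=e_1$ that every number passes. All other base points lie in $[0,1]^d$, and distinct base points are at least $T^{1-\Pi}$ apart.

**(A)** *If a motion takes each anchor within $\beta\le1$ of a base point, then $(t\mid R-I)=O(\beta)$.*

This holds because the distances force each pair of anchors to return near the same pair. There are at least three anchors, so each returns within $\beta$ of itself.

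The clouds below lie in a cube of bounded size. A constant rescaling puts them in $[-1,1]^d$.

**Part 2: the construction for (b).** Put $\kappa=T^{-H-\Pi}$, $\delta=T^{-2\Pi-1}$ and $\epsilon=(\kappa\delta)^2$. Let $P$ be the set of base points.

For each $p\in P$, put into $Q$ all points $p+\kappa z$ satisfying two conditions. First, $z\in\delta\mathbb Z^d$ and $|z|\le CT^H$, for a large constant $C$. Second, for every test at $p$, the number $T^\Pi u\cdot z$ is within 1 of a passing number. Then
$$n=O(1),\qquad m\le T^{dH+O(1)},\qquad \epsilon^{-1/2}=T^{H+O(1)}.$$
If $Q$ is empty, discard the guess.

Suppose the instance is satisfiable. The entries below the diagonal are local coordinates on $\mathrm{SO}(d)$ at $I$. So there is a motion with $(t\mid R-I)=\kappa X$, where $X=O(T^H)$ has the free entries given by (C). Rounding $X\hat p$ to $\delta\mathbb Z^d$ changes each $Y$ by $O(1/T)$. For the right guess, therefore, $F^*\le d\epsilon$.

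Conversely, suppose a motion has $F\le(d+1)\epsilon$. Then every point lands within $O(\kappa\delta)$ of $Q$. By (A), the motion is within $O(T^{-\Pi})$ of the identity, so each point lands near its own part of $Q$. Hence (S) applies to $X=(t\mid R-I)/\kappa$.

One $\epsilon$-optimal motion per guess therefore decides satisfiability.

**Part 3: the construction for (a).** Now we let many points share the same sites, so that $n$ points and $m$ sites resolve about $nm$ values of each $Y$. In this part the last $d$ columns of $X$ are skew-symmetric.

*Bundles.* For each test $(p,u)$, add tests at $p$ that every number passes. Their directions are the nonzero vectors among $u_ie_{i'}-u_{i'}e_i$, $i<i'$. Call the original test and these additions a *bundle*. If the bundle has $\nu$ tests, give each the coefficient $c_Y=\nu/(T^{2\Pi}|u|^2)$. Lagrange's identity gives
$$\nu|X\hat p|^2=\sum_{Y\text{ in the bundle}}c_YY(X)^2.\tag{2}$$

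*A one-dimensional gadget.* Let $B$ be the least power of $T$ with $B^2\ge T^{H+2\Pi+1}$. Write $\mathrm{tent}(y)=(1-|y|)_+$. For a test and $0\le z<B$, define
$$\varphi_z(y)=\sum_{|l|\le B+1}\Big(\mathbf 1[Bl-z\text{ fails}]\,\mathrm{tent}(y-Bl)-\frac B3\sum_{i=-1}^1|y-Bl-i|\Big).$$
Since $\mathrm{tent}(y)=\frac12|y-1|-|y|+\frac12|y+1|$, this function is concave, with $O(B)$ affine pieces. It depends on $z$ only through at most $k$ digits of $B-z$ and whether $z=0$. So there are at most $T^k+1$ distinct functions $\varphi_z$.

The numbers $Bl-z$ fill an interval $J$ of integers containing $\pm(B^2+1)$. Comparing second derivatives gives
$$By^2+\sum_z\varphi_z(y+z)=\text{affine}+B\,\mathrm{dist}(y,\mathbb Z+\tfrac12)^2+\chi(y)+\sum_{j\in J,\ j\text{ fails}}\mathrm{tent}(y-j).\tag{3}$$
Here $\chi$ is convex, vanishes on $\operatorname{conv}J$, and satisfies $\chi(y)\ge\mathrm{dist}(y,\operatorname{conv}J)$.

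Let $V(Y)\ge0$ be the sum of the last three terms of (3) at $y=Y+\frac12$. If $Y$ is a passing multiple of $T$ with $|Y|\le B^2$, then $Y+1$ also passes, and $V(Y)=0$. If no passing number is within distance 2 of $Y$, then $V(Y)\ge1$.

Put
$$W(X)=\sum_{\text{tests}}2c_YV(Y(X)),\qquad c_*=\min_Yc_Y.$$
For integer $X$, every $Y(X)$ is a multiple of $T$. By (C), a satisfiable instance has a guess for which $W$ vanishes at some $X=O(T^H)$. By (S), an unsatisfiable instance has $W\ge2c_*$ everywhere, for every guess.

*The clouds.* Write "poly" for a quantity bounded by a fixed power of $T$. Let $\Lambda$ be a much larger power of $T$, and put $\kappa=\Lambda^{-6}$.

For each test, choose a nonzero integer vector $v\perp u$ of size poly, and put $\bar u=u/(T^\Pi|u|^2)$. For each distinct function $\varphi$ of that test and each sign $\pm$, create a *group*. Number all groups consecutively, and give group $j$ the center $o=p+j\Lambda^{-4}e_1$.

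The group contributes to $P$ the points $o+\kappa(z+\frac12)\bar u$ with $\varphi_z=\varphi$. Let $\tilde\varphi$ be $c_Y\varphi$ plus a linear function, common to the test and chosen below. For each affine piece $ay+b$ of $\tilde\varphi$, the group contributes to $Q$ the site
$$o+\kappa\big(\alpha u\pm(\Lambda+\beta)v\big),\qquad \alpha=-\frac{aT^\Pi}2,\quad\beta=\frac{b-\alpha^2|u|^2}{2\Lambda|v|^2}.$$
Thus $n=O(B)$ and $m=O(BT^k)$, so $nm\le T^{H+O(1)}$. All coordinates have $O(\log T)$ bits.

*Localizing the minimizer.* At the identity, every point is within $\Lambda^{-5}\mathrm{poly}$ of $Q$. The same is therefore true at a minimizer. By (A), that motion is within $\Lambda^{-4}\mathrm{poly}$ of the identity.

All centers near a given anchor are then displaced by a common vector $w$, up to $\Lambda^{-8}\mathrm{poly}$. Each must land within $\Lambda^{-5}\mathrm{poly}$ of one of these same centers. Looking at the center farthest in the direction of $w$ gives $|w|\le\Lambda^{-5}\mathrm{poly}$.

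This holds at every anchor. Hence
$$(t\mid R-I)=\kappa X+O(\kappa^2|X|^2),\qquad |X|\le\Lambda\,\mathrm{poly},$$
with $X$ skew-symmetric in its last $d$ columns.

*The energy.* For any motion of this form, each point is matched within its own group. It lands at $o+\kappa x$, where
$$x=X\hat p+(z+\tfrac12)\bar u+O(\Lambda^{-3}\mathrm{poly}).$$
Its squared distance to the site above, divided by $\kappa^2$, is
$$|x|^2+\big(aT^\Pi u\cdot x+b\big)\mp2\Lambda v\cdot x+\Lambda^2|v|^2+O\big((1+|x|)\,\mathrm{poly}/\Lambda\big).$$
Up to errors of the same size, we have three simplifications:

- Minimizing the bracket over the sites gives $\tilde\varphi(Y+\frac12+z)$.
- The terms $\mp2\Lambda v\cdot x$ cancel between the two signs.
- The term $|x|^2$ is $|X\hat p|^2$ plus an affine function of $Y$.

Sum over the $2B$ points of each test and apply (2) and (3). Choose the linear part of $\tilde\varphi$ to cancel the remaining term linear in $Y$. We obtain
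$$nF/\kappa^2=C^*+W(X)+O\big((1+|X|)\,\mathrm{poly}/\Lambda\big),\tag{4}$$
where $C^*$ is an explicit constant.

The anchor tests determine $X$, so the bound on $\chi$ gives $1+|X|\le(1+W(X))\,\mathrm{poly}$. If $W\ge2c_*$ everywhere, (4) therefore gives $nF^*/\kappa^2\ge C^*+\frac32c_*$. If $W$ vanishes at some $X=O(T^H)$, it gives $nF^*/\kappa^2\le C^*+\frac12c_*$.

Accuracy $\epsilon=\kappa^2c_*/(2n)$ distinguishes these cases, and $\log(1/\epsilon)=O(\log T)$.

**Part 4: running time.** Put $\gamma'=\min(\gamma,1)/2$. Under either assumption, one guess takes time $O(T^{(D-\gamma')H+O(1)})$. This includes building the clouds and evaluating the returned motion. The $O(1)$ in the exponent does not depend on $H$.

Choose $\theta=\gamma'/(8D)$. The total exponent over all guesses is $(D-\frac34\gamma')H+O(1)$, while $K=(D-\frac18\gamma')H-O(1)$. Since $T=O(\sigma)$, the theorem follows for large $K$ with $\eta=\gamma'/(2D)$. ∎

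### A.5 Proof of Theorem 3

Use Part 3 above with only the anchor bundles, with $\Pi=0$, and with $T=B$ any large integer. No number fails, so each test has a single function $\varphi$. Hence $n,m=\Theta(B)$.

The forms $Y$ have bounded integer coefficients and determine $X$. So $W$ vanishes at the $\Omega(B^{2D})$ integer matrices, skew-symmetric in their last $d$ columns, whose entries are at most a small constant times $B^2$.

Around each such matrix $X_0$, take a ball of fixed radius on which every form changes by at most $1/4$. On this ball,
$$W(X)=2B\sum_Y c_YY(X-X_0)^2,$$
which is positive definite. The error in (4) tends to zero as $\Lambda$ grows. So $F$ has a local minimizer in the interior of the ball.

Within the ball, each argument $Y+\frac12+z$ stays at least $1/4$ away from the kinks of $\varphi$. The best correspondence is therefore unique there. Two different matrices $X_0$ differ in some form $Y$, so some point of $P$ crosses a kink between them. Their correspondences are therefore different. Since $nm=\Theta(B^2)$, the theorem follows. ∎
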